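\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\rev}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}

\title{Tight Approximation Thresholds for Product Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, how well the product placement problem of \citet{EU} can be approximated. A seller assigns substitutable products to $m$ display locations, and each customer chooses among the products in a random set of locations. The best known ratio is $O(\log m)$, even under Multinomial Logit choice. We prove that, unless $\mathrm{P}=\mathrm{NP}$, the optimal polynomial-time ratio is $\Theta(\log m/(\log\log m)^2)$ under the \emph{Multinomial Logit} model and $\Theta(\log m/\log\log m)$ under the \emph{Markov chain} model. In both models, we give a new deterministic algorithm and a matching hardness result. For general choice models accessed through oracles, we show that a logarithmic loss is unavoidable, even when optimal cardinality-constrained assortments are given for free. The algorithms maximize coverage functions over small pools of products that take little demand from one another. The hardness results come from one reduction that starts from low-error PCPs.
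\end{abstract}

\section{Introduction}

Shoppers rarely see everything that a store has on display. They walk through a few aisles or scroll through part of a page, and then choose among the products they have come across. The seller must therefore decide both which products to show and where to show them. These decisions are hard to make because different customers share the same locations. A cheap and popular product may be the only way to sell anything to a hurried customer, while drawing a thorough customer away from an expensive purchase.

\paragraph{Algorithmic work on placement.}
Most guarantees in this area concern a vertical list, of which each customer sees a prefix \citep{DTW,GLTW,AS}. \citet{EU} removed this restriction and allowed an arbitrary distribution over sets of locations. They showed that any algorithm for cardinality-constrained assortment optimization yields a placement algorithm, at the cost of a factor logarithmic in the number of locations. We describe their model in Section~\ref{sec:model} and their results in Section~\ref{sec:previous}.

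\paragraph{Informal contributions.}
This paper settles how much of the logarithmic loss is necessary. For general choice models, all of it is. Under Markov chain choice, exactly one doubly logarithmic factor can be saved, and under Multinomial Logit (MNL) choice, exactly two. In particular, there is no constant-factor approximation even under MNL choice, unless $\mathrm{P}=\mathrm{NP}$.

\subsection{Model description: Browsing and choosing}\label{sec:model}

\paragraph{Placements.}
We are given products $N=[n]$ with prices $r_i\ge0$, and $m$ locations. A \emph{placement} $X$ assigns at most one product to each location, and a product may occupy several locations. For a set of locations $L$, we write $X(L)$ for the set of distinct products placed in $L$.

\paragraph{Step 1: Browsing.}
The customer visits a random nonempty set of locations $L$. Its distribution does not depend on the placement, and is given as a list of sets with their probabilities. Appendix~\ref{app:sampling} explains why sample access also suffices.

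\paragraph{Step 2: Choosing.}
Having seen the assortment $S=X(L)$, the customer buys $i\in S$ with probability $\pi(i,S)$, for an expected revenue of $R(S)=\sum_{i\in S}r_i\pi(i,S)$. A choice model is \emph{regular} if adding a product to $S$ never increases $\pi(i,S)$ for $i\in S$ (substitutability) and never decreases the total purchase probability. The following two models are regular.
\begin{itemize}
\item \emph{MNL.} Each product has a weight $w_i>0$, and $\pi(i,S)=w_i/(1+w(S))$, where $w(S)=\sum_{i\in S}w_i$.
\item \emph{Markov chain} \citep{BGG}. The customer follows a Markov chain on $N\cup\{0\}$ with a given initial distribution. From every state, the chain is eventually absorbed in the no-purchase state $0$. She buys the first product of $S$ that she visits, if any.
\end{itemize}

\paragraph{Objective.}
We wish to maximize $\rev(X)=\E[R(X(L))]$, and denote the optimum by $\opt$. An $\alpha$-approximation returns a placement of revenue at least $\opt/\alpha$. Filling empty locations with the most expensive product never lowers the revenue \citep{EU}, so all results below also hold when empty locations are forbidden. Throughout, $\log$ is base $2$. We assume that $m\ge16$, adding unvisited locations if needed.

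\subsection{Previous work and open questions}\label{sec:previous}

\paragraph{Vertical lists.}
When $L$ is a random prefix, \citet{DTW} and \citet{GLTW} obtained constant-factor guarantees under assumptions on the distribution of its length. \citet{AS} gave an approximation scheme for arbitrary lengths under MNL choice, in a version without repeated products.

\paragraph{General browsing.}
Given an $\alpha$-approximation for maximizing $R(S)$ subject to $|S|\le k$, the randomized algorithm of \citet{EU} is an $O(\alpha\log m)$-approximation for every regular model. This gives $O(\log m)$ under MNL and Markov chain choice, for which they also provide a deterministic algorithm. They show that the analysis of their general algorithm is tight. On the hardness side, they prove that exact optimization is NP-hard under MNL choice, and that $e/(e-1)$ is the best possible ratio for mixtures of MNL models with identical prices.

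\paragraph{Open questions.}
To our knowledge, these bounds have not been improved. They leave two questions.
\begin{itemize}
\item \emph{Approximability of the standard models.} Under MNL and Markov chain choice, where does the best achievable ratio lie, between a constant and $O(\log m)$?
\item \emph{Limits of general reductions.} Could a different algorithm turn an assortment oracle into a placement with a sublogarithmic loss?
\end{itemize}

\subsection{Main contributions}

We answer both questions, as summarized below.
\begin{center}
\begin{tabular}{lcc}
\toprule
Choice model & Previous ratio & Optimal ratio\\
\midrule
MNL & $O(\log m)$ & $\Theta(\log m/(\log\log m)^2)$\\
Markov chain & $O(\log m)$ & $\Theta(\log m/\log\log m)$\\
Regular, given by oracles & $O(\log m)$ & $\Theta(\log m)$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Main result 1: The MNL threshold.}
In Section~\ref{sec:mnl}, we group products into $O(\log m/\log\log m)$ wide weight classes, and represent each class by a few of its most expensive members. These representatives have small total weight, so the harm they do to more expensive products grows slowly from class to class. A harmonic sum then saves a second doubly logarithmic factor.

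\begin{theorem}\label{thm:mnl}
Under MNL choice, placement admits a deterministic polynomial-time $O(\log m/(\log\log m)^2)$-approximation. For some constant $c>0$, it is NP-hard to approximate within $c\log m/(\log\log m)^2$.
\end{theorem}

\paragraph{Main result 2: The Markov chain threshold.}
In Section~\ref{sec:mc}, we sample a pool of products at rates derived from optimal unconstrained assortments. A flow inequality shows that a sampled product keeps most of its demand, in expectation, even when the whole pool is offered.

\begin{theorem}\label{thm:mc}
Under Markov chain choice, placement admits a deterministic polynomial-time $O(\log m/\log\log m)$-approximation. For some constant $c>0$, it is NP-hard to approximate within $c\log m/\log\log m$.
\end{theorem}

The hardness statements of both theorems are proved in Section~\ref{sec:hard}.

\paragraph{Main result 3: General models.}
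In Section~\ref{sec:oracle}, we show that the reduction of \citet{EU} is optimal. This result needs no complexity assumption, and already holds for vertical lists. A \emph{choice query} submits an assortment $S$ and receives $(\pi(i,S))_{i\in S}$.

\begin{theorem}\label{thm:oracle}
Consider a randomized algorithm that is given the prices, the browsing distribution, and an optimal assortment of size at most $k$ for every $k$, and that makes at most $2^{\sqrt m/3}$ choice queries. For infinitely many $m$, there is an instance with a regular choice model and prefix browsing on which its expected revenue is $O(\opt/\log m)$.
\end{theorem}

\subsection{Related work}

\paragraph{Algorithmic techniques.}
\citet{EU} fill locations with independent draws from a fixed assortment, and they treat identical prices by submodular maximization. We use both ideas. Greedily maximizing a submodular proxy and then deleting options below a reward threshold is the scheme of \citet{NST} for choice-based matching. There, each supplier has her own threshold, whereas in Section~\ref{sec:convert} one threshold must serve all customers.

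\paragraph{Lower-bound techniques.}
Geometric price levels, where cheap items spoil sales to richer customers, are used in hardness proofs for unit-demand pricing \citep{BK,CCKK}. In that problem, each customer has her own budget. Our customers share one choice model, so their willingness to pay must be created by the number of locations they visit. Testing the consistency of labels through random bipartitions comes from set cover reductions \citep{LY,Feige}. Hiding a random set from an oracle is also a standard method; see, e.g., \citet{MSV}.

\section{Approximating the MNL Model}\label{sec:mnl}

This section proves the algorithmic part of Theorem~\ref{thm:mnl}. Section~\ref{sec:tools} collects tools shared by both algorithms. Section~\ref{sec:classes} divides the products into three types and handles two of them. Section~\ref{sec:bundles} builds a proxy for the third type, and Section~\ref{sec:convert} converts its value into revenue.

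\subsection{Preliminaries}\label{sec:tools}

Let $R_1=\max_iR(\{i\})$, which we may assume is positive. Placing the best single product everywhere earns $R_1$. Fix an optimal placement $X^*$, and let
\[
\opt(A)=\E\Big[\sum_{i\in X^*(L)\cap A}r_i\,\pi(i,X^*(L))\Big]
\]
be its revenue from a set of products $A$.

\paragraph{Coverage proxies.}
Given a \emph{pool} $T\subseteq N$ and values $c_i\ge0$ for $i\in T$, the \emph{proxy value} of a placement that uses only products of $T$ is $\Phi(X)=\E[\sum_{i\in X(L)}c_i]$.

\begin{lemma}\label{lem:greedy}
A placement whose proxy value is at least half of the maximum can be computed in polynomial time.
\end{lemma}
\begin{proof}
Give each pair $(L,i)$ the weight $\Pr[L]\,c_i$, and say that placing $i$ at a location covers $(L,i)$ when this location lies in $L$. Then $\Phi$ is a weighted coverage function of location--product pairs, and placements are the independent sets of a partition matroid. The greedy algorithm attains half of the optimum for any monotone submodular function over a matroid \citep{FNW}.
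\end{proof}

\paragraph{Random filling.}
If $q$ locations are filled independently and uniformly from a set of $b$ products, each of these products appears with probability
\begin{equation}\label{eq:fill}
1-(1-1/b)^q~\ge~1-e^{-q/b}~\ge~\tfrac12\min\{1,q/b\}.
\end{equation}

\subsection{Heavy, scarce, and tail products}\label{sec:classes}

Let $\rho=\lceil\sqrt{\log m}\,\rceil\ge2$ and $G=\lceil\log_\rho m\rceil$. For $g\in[G]$, define the weight class
\[
N_g=\{i:\rho^{-g-1}<w_i\le\rho^{-g}\}.
\]
Call $N_g$ \emph{full} if $w(N_g)\ge1/\rho$. In that case, sort it by nonincreasing price, and let its \emph{head} $H_g$ be the shortest prefix of weight at least $1/\rho$. Otherwise, let $H_g=N_g$. One product of $N_g$ weighs at most $1/\rho$, while any $\rho^g$ of them weigh more than $1/\rho$. Hence
\begin{equation}\label{eq:head}
w(H_g)\le2/\rho\qquad\text{and}\qquad|H_g|\le\rho^g.
\end{equation}
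We partition $N$ into three types:
\begin{itemize}
\item $N_{\rm heavy}$ consists of the products with $w_i>1/\rho$.
\item $N_{\rm scarce}$ consists of all heads, together with the products with $w_i\le\rho^{-G-1}$.
\item $N_{\rm tail}$ is the union of the sets $N_g\setminus H_g$.
\end{itemize}

\begin{lemma}\label{lem:easy}
We have $\opt(N_{\rm heavy})\le(1+\rho)R_1$. In addition, a placement of revenue at least $\opt(N_{\rm scarce})/(4+4G/\rho)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
A heavy product has price $r_i=R(\{i\})(1+1/w_i)\le(1+\rho)R_1$, which proves the first statement.

For the second, apply Lemma~\ref{lem:greedy} to the pool $N_{\rm scarce}$ with $c_i=r_iw_i$. Since $\pi(i,S)\le w_i$, the restriction of $X^*$ to this pool has proxy value at least $\opt(N_{\rm scarce})$. Under any placement $X$ from the pool, a customer sees weight at most $2G/\rho$ from the heads. She sees at most $m$ other products, each of weight at most $1/m$. Therefore $\rev(X)\ge\Phi(X)/(2+2G/\rho)$.
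\end{proof}

\subsection{A proxy for tail products}\label{sec:bundles}

\paragraph{Bundles.}
For a full class $N_g$, let $p_g$ be the lowest price in $H_g$. Scan the full classes by increasing $g$. Keep the first one, and keep a later one when its $p_g$ is at least twice that of the most recently kept class. Let $g_1<\dots<g_k$ be the kept classes, so $k\le G$. We call $B_t=H_{g_t}$ the $t$-th \emph{bundle}, and write $P_t=p_{g_t}$. By construction,
\begin{equation}\label{eq:bundle}
1/\rho\le w(B_t)\le2/\rho,\qquad r_i\ge P_t\ \text{ for } i\in B_t,\qquad P_{t+1}\ge2P_t.
\end{equation}
A tail product $i\in N_g$ belongs to a full class. We \emph{assign} it to the last bundle $t$ with $g_t\le g$. By the scanning rule and~\eqref{eq:head},
\begin{equation}\label{eq:assign}
r_i\le p_g\le2P_t\qquad\text{and}\qquad w_i\le\rho^{-g_t}\le1/|B_t|.
\end{equation}

\paragraph{The proxy.}
Consider the pool $\bigcup_tB_t$ with values $c_i=P_tw_i$ for $i\in B_t$, so that
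\[
\Phi(X)=\sum_{t\in[k]}P_t\,\E[w(X(L)\cap B_t)].
\]
Let $\tilde X$ be the placement given by Lemma~\ref{lem:greedy}.

\begin{lemma}\label{lem:tailproxy}
$\Phi(\tilde X)\ge\opt(N_{\rm tail})/(8\rho)$.
\end{lemma}
\begin{proof}
Define a random placement $X'$ as follows. Every location where $X^*$ has a tail product assigned to $t$ receives an independent uniform product of $B_t$. All other locations are left empty.

Fix $L$, and let $q_t$ be the number of its locations that receive a product of $B_t$. By~\eqref{eq:assign}, the tail products assigned to $t$ earn at most $2P_t\min\{1,q_t/|B_t|\}$ in the assortment $X^*(L)$. By~\eqref{eq:fill} and~\eqref{eq:bundle},
\[
P_t\,\E[w(X'(L)\cap B_t)\mid L]~\ge~\frac{P_t}{2\rho}\min\{1,q_t/|B_t|\}.
\]
Summing over $t$ and averaging over $L$ gives $\E[\Phi(X')]\ge\opt(N_{\rm tail})/(4\rho)$. Lemma~\ref{lem:greedy} loses a further factor of $2$.
\end{proof}

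\subsection{Converting proxy value to revenue}\label{sec:convert}

For an integer $a$, let $X_a$ be obtained from $\tilde X$ by deleting all products of the bundles $B_t$ with $t<a$. In particular, $X_a=\tilde X$ for $a\le1$.

\begin{lemma}\label{lem:truncate}
Some $a\in\{1-G,\dots,G\}$ satisfies $\rev(X_a)\ge\frac{\rho\ln(1+G/\rho)}{8G}\,\Phi(\tilde X)$.
\end{lemma}
\begin{proof}
Fix $a$, a set $L$, and a bundle $t\ge a$. By~\eqref{eq:bundle}, the products of $X_a(L)$ with price below $P_t$ come from at most $t-a$ bundles, so they weigh at most $2(t-a)/\rho$. Those with price at least $P_t$ weigh at least $W_t=w(\tilde X(L)\cap B_t)$. The customer therefore pays at least $P_t$ with probability at least
\[
\frac{W_t}{1+2(t-a)/\rho+W_t}~\ge~\frac{W_t}{1+2(t-a+1)/\rho}.
\]
Her expected payment is the integral of its tail probability, and the intervals $(P_t/2,P_t]$ are disjoint. It follows that
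\[
\rev(X_a)~\ge~\frac12\sum_{t\in[k]:\,t\ge a}\frac{P_t\,\E[W_t]}{1+2(t-a+1)/\rho}.
\]
Now average over the $2G$ values of $a$. For each $t\in[k]$, the quantity $t-a+1$ takes every value in $[G]$. Thus the average revenue is at least
\[
\frac{\Phi(\tilde X)}{4G}\sum_{s=1}^{G}\frac{\rho}{\rho+2s}
~\ge~\frac{\rho\,\Phi(\tilde X)}{8G}\ln\frac{\rho+2G+2}{\rho+2}
~\ge~\frac{\rho\,\Phi(\tilde X)}{8G}\ln\Big(1+\frac G\rho\Big).
\]
The first inequality compares the sum with an integral, and the second uses $\rho\ge2$.
\end{proof}

\paragraph{Final algorithm.}
We return the best among the single-product placement, the placement of Lemma~\ref{lem:easy}, and the placements $X_a$. By Lemmas~\ref{lem:easy}--\ref{lem:truncate}, the approximation ratio is at most
\[
(1+\rho)+\Big(4+\frac{4G}{\rho}\Big)+\frac{64\,G}{\ln(1+G/\rho)}.
\]
The first two terms are $O(\sqrt{\log m})$. The last is $O(\log m/(\log\log m)^2)$, because $G=\Theta(\log m/\log\log m)$ and $\ln(1+G/\rho)=\Theta(\log\log m)$.

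\section{Approximating the Markov Chain Model}\label{sec:mc}

This section proves the algorithmic part of Theorem~\ref{thm:mc}. Section~\ref{sec:flow} bounds the demand that products take from one another. Section~\ref{sec:pool} uses these bounds to sample a pool, and Section~\ref{sec:mcfinal} turns the pool into a placement.

\subsection{Two flow inequalities}\label{sec:flow}

Run the chain until it reaches state $0$, without stopping at any product. Let $h_j$ be the probability that it visits $j$, and let $h_{ij}$ be this probability when it starts at $i$, with $h_{jj}=1$. Note that $\pi(j,S)\le h_j$, and that $e_j=r_jh_j$ is the revenue of the assortment $\{j\}$.

\begin{lemma}\label{lem:flow}
For every assortment $S$ and product $j$, we have $\sum_{i\in S}\pi(i,S)h_{ij}\le h_j$. If $j\in S$, then also $\pi(j,S)\ge h_j-\sum_{i\in S\setminus\{j\}}h_ih_{ij}$.
\end{lemma}
\begin{proof}
By the strong Markov property, the first sum is the probability of reaching $S$ and visiting $j$ at that time or later. For the second inequality, suppose that the chain visits $j$ but $j$ is not purchased. Then some $i\in S\setminus\{j\}$ is visited and $j$ is visited afterwards. For each $i$, this event has probability $h_ih_{ij}$.
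\end{proof}

\subsection{Sampling a pool}\label{sec:pool}

\paragraph{Revenue classes.}
In this section, $G$ is the smallest integer with $G^G\ge m$, so $G=\Theta(\log m/\log\log m)$. For $g\in[G]$, let
\[
\tau_g=R_1G^{1-g}\qquad\text{and}\qquad N_g=\{i:\tau_g/G<e_i\le\tau_g\}.
\]
We ignore empty classes. Let $S_g$ maximize $R$ over the subsets of $N_g$, and write $V_g=R(S_g)$ and $k_g=V_g/\tau_g$. The unconstrained assortment problem is solvable in polynomial time \citep{BGG,FT}. To find $S_g$, we solve it with all prices outside $N_g$ set to zero, and then drop those products. By substitutability, dropping them loses no revenue.

\paragraph{Sampling rates.}
Take a prime $p$ with $8Gn\le p\le16Gn$. For $i\in S_g$, let $y_i$ be $\frac{\pi(i,S_g)}{4Gh_i}$ rounded down to a multiple of $1/p$. For all other products, let $y_i=0$. Since $e_i\le V_g$ on $N_g$, rounding lowers $\sum_{i\in N_g}y_ie_i$ by at most $nV_g/p$. Hence
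\begin{equation}\label{eq:rates}
\frac{V_g}{8G}\le\sum_{i\in N_g}y_ie_i\le\frac{V_g}{4G}\qquad\text{and}\qquad\sum_{i\in N_g}y_i\le\frac{V_g}{4G}\cdot\frac{G}{\tau_g}=\frac{k_g}4.
\end{equation}
Draw $a,b\in\mathbb Z_p$ independently and uniformly, and define the pool
\[
T=\{i:(ai+b\bmod p)<py_i\}.
\]
The events $\{i\in T\}$ are pairwise independent and have probabilities $y_i$. Let $T_g=T\cap N_g$, and let $I_g$ be the indicator of the event $|T_g|\le1+k_g$. We give each $i\in T$ the value $c_i=r_i\pi(i,T)$.

\begin{lemma}\label{lem:pool}
$\E[I_g\sum_{j\in T_g}c_j]\ge V_g/(16G)$ for every class $g$.
\end{lemma}
\begin{proof}
Fix $j\in N_g$ with $y_j>0$. Pairwise independence and the two parts of Lemma~\ref{lem:flow} give
\[
\E[\pi(j,T)\mid j\in T]~\ge~h_j-\sum_{i}y_ih_ih_{ij}~\ge~h_j-\frac1{4G}\sum_{g'}\sum_{i\in S_{g'}}\pi(i,S_{g'})h_{ij}~\ge~\frac34h_j.
\]
By~\eqref{eq:rates}, we have $\E[|T_g|-1\mid j\in T]\le k_g/4$, so Markov's inequality gives $\Pr[I_g=0\mid j\in T]\le1/4$. Since $\pi(j,T)\le h_j$, it follows that $\E[I_g\pi(j,T)\mid j\in T]\ge h_j/2$. Multiply by $y_jr_j$, sum over $j$, and apply~\eqref{eq:rates}.
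\end{proof}

\subsection{Final algorithm and its analysis}\label{sec:mcfinal}

\paragraph{Algorithm.}
For each of the $p^2$ choices of $(a,b)$, apply Lemma~\ref{lem:greedy} to the pool $T$ with the values $c_i$. Return the best of these placements and the single-product placement.

\paragraph{Analysis.}
Fix $L$, and let $q_g$ be the number of its locations where $X^*$ has a product of $N_g$. By substitutability, class $g$ earns at most $\min\{V_g,q_g\tau_g\}$ in the assortment $X^*(L)$. Products outside all classes have $e_i\le R_1/m$. Therefore,
\begin{equation}\label{eq:mcopt}
\opt~\le~R_1+\E\Big[\sum_gV_g\min\{1,q_g/k_g\}\Big].
\end{equation}
Given $T$, define $X'$ by replacing each occurrence in $X^*$ of a product of $N_g$ with an independent uniform product of $T_g$. The location is left empty if $T_g=\emptyset$, as are all remaining locations. Because $q_g$ is an integer, $\min\{1,q_g/(1+k_g)\}\ge\frac12\min\{1,q_g/k_g\}$. So when $I_g=1$, inequality~\eqref{eq:fill} shows that each product of $T_g$ appears in $X'(L)$ with probability at least $\frac14\min\{1,q_g/k_g\}$. As $T$ is independent of $L$, Lemma~\ref{lem:pool} and~\eqref{eq:mcopt} yield
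\[
\E[\Phi(X')]~\ge~\frac1{64G}\,\E\Big[\sum_gV_g\min\{1,q_g/k_g\}\Big]~\ge~\frac{\opt-R_1}{64G}.
\]
Thus, for some $(a,b)$, the greedy placement $X$ has $\Phi(X)\ge(\opt-R_1)/(128G)$. Since $X(L)\subseteq T$, substitutability gives $\rev(X)\ge\Phi(X)$. The approximation ratio is therefore at most $128G+1=O(\log m/\log\log m)$.

\section{Matching Hardness Results}\label{sec:hard}

This section completes the proofs of Theorems~\ref{thm:mnl} and~\ref{thm:mc}. Section~\ref{sec:construct} turns a constraint system into a placement instance with $K=\Theta(\log m/\log\log m)$ price levels. Section~\ref{sec:complete} shows that a satisfying assignment lets the seller serve all levels at once. Section~\ref{sec:sound} shows that otherwise she collects the worth of only $O(\log K)$ levels under MNL choice, and of $O(1)$ levels under Markov chain choice.

\subsection{The construction}\label{sec:construct}

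\paragraph{Source problem.}
A \emph{$d$-ary constraint system} has variables over an alphabet $\Sigma$ and a list $\cC$ of constraints, each on $d$ distinct variables. We use the low-error PCP theorem of \citet{DFKRS}, which builds on \citet{RS}. It gives a constant number of queries, with error inverse polynomial in the alphabet size, for alphabets of size up to $2^{(\log\nu)^\beta}$. Here $\nu$ is the input size and $\beta<1$ is any constant. We need only its polylogarithmic range.

\begin{theorem}[\citealp{DFKRS}]\label{thm:pcp}
There is a constant $d$ such that, for every constant $\gamma\ge1$, a 3SAT formula of size $\nu$ can be mapped in polynomial time to a $d$-ary constraint system with $|\Sigma|=(\log\nu)^{O(\gamma)}$ and the following properties. If the formula is satisfiable, some assignment satisfies all constraints. Otherwise, no assignment satisfies more than a $(\log\nu)^{-\gamma}$ fraction of them.
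\end{theorem}

We take $\gamma=d+1$ and assume that $\nu$ is large. A \emph{label} of a constraint $C$ is an assignment $a=(a_u)_{u\in C}$ to its variables that satisfies it. We may assume that every constraint has a label, and that the set $\cC_u$ of constraints containing $u$ is nonempty for every variable $u$. Set
\[
q=|\Sigma|^d,\qquad K=\lceil\log\nu/\log\log\nu\rceil,\qquad Q=4dqK^2.
\]
Each constraint has at most $q$ labels. In the unsatisfiable case, at most a $K^{-d-1}$ fraction of the constraints can be satisfied together.

\paragraph{Products.}
For each level $j\in[K]$, we create a set $N_j$ of $Q^j$ products with price $K^j$.
\begin{itemize}
\item In the MNL instance, each product of $N_j$ has weight $Q^{-j}$. We let $\psi(t)=1/(1+t)$.
\item In the Markov chain instance, the chain starts at a uniform product of $N_1$. It moves from any product of $N_j$ to a uniform product of $N_{j+1}$, and from $N_K$ to state $0$. We let $\psi(t)=e^{-t}$.
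\end{itemize}
Suppose that a customer sees a fraction $y_j$ of each $N_j$. She buys from $N_j$ with probability $y_j/(1+\sum_hy_h)$ in the first instance, and $y_j\prod_{h<j}(1-y_h)$ in the second. In both cases,
\begin{equation}\label{eq:psi}
\Pr[\text{she buys from }N_j]~\le~y_j\,\psi\Big(\sum_{h<j}y_h\Big).
\end{equation}

\paragraph{Locations.}
For every level $j$, constraint $C$, and label $a$ of $C$, we create a \emph{block} $(j,C,a)$ of $Q^j$ locations. The blocks are disjoint.

\paragraph{Tests.}
A \emph{test} of a variable $u$ consists of two independent random objects:
\begin{itemize}
\item a function $z:\Sigma\to\{0,1\}$ whose values are uniform and $4$-wise independent;
\item $4$-wise independent constraints $C_1,\dots,C_K\in\cC_u$, each of which equals any given member of $\cC_u$ with probability at least $1/(2|\cC_u|)$.
\end{itemize}
To generate them, let $\mathbb F$ be the smallest field of characteristic $2$ with $|\mathbb F|\ge\max\{K,|\cC|,|\Sigma|\}$. Evaluate two independent uniform polynomials of degree at most $3$ at distinct points of $\mathbb F$. Then apply fixed maps from $\mathbb F$ to $\{0,1\}$ and to $\cC_u$, each with preimages as equal in size as possible. A test thus has at most $|\mathbb F|^8$ outcomes.

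\paragraph{Browsing.}
The customer draws a level $\ell\in[K]$ with probability proportional to $K^{-\ell}$, a uniform constraint $C$, and an independent test of each variable $u\in C$. She visits:
\begin{itemize}
\item her \emph{own blocks} $(\ell,C,a)$, for all labels $a$ of $C$;
\item for each $u\in C$, with test $(z,C_1,\dots,C_K)$, the \emph{test blocks} $(j,C_j,a)$ with $j<\ell$ and $z(a_u)=1$.
\end{itemize}
Her test blocks contain at most $2dqQ^{\ell-1}\le Q^\ell/K$ locations, and so $|L|\le2qQ^\ell$. We work with the normalized revenue
\[
\hat\rev(X)=\sum_{\ell\in[K]}K^{-\ell}\,\E[R(X(L))\mid\ell],
\]
which is a fixed multiple of $\rev(X)$.

\paragraph{Size.}
Since $Q=(\log\nu)^{O(1)}$, we have $Q^K=\nu^{O(1)}$. The browsing distribution has at most $K|\cC||\mathbb F|^{8d}$ sets in its support, so the construction takes polynomial time. Moreover, $K^K\le m\le\nu^{O(1)}$, which gives $K=\Theta(\log m/\log\log m)$.

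\subsection{Completeness}\label{sec:complete}

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, some placement has $\hat\rev(X)\ge2^{-d-1}K$ in both instances.
\end{lemma}
\begin{proof}
Let $\sigma$ satisfy all constraints. For every $j$ and $C$, place all products of $N_j$ in the block $(j,C,\sigma|_C)$, and leave the other blocks empty. With probability $2^{-d}$, the test of every $u\in C$ has $z(\sigma(u))=0$. In that case all test blocks are empty, so a level-$\ell$ customer sees exactly $N_\ell$. She then pays $K^\ell$ with probability at least $1/2$.
\end{proof}

\subsection{Soundness}\label{sec:sound}

Suppose now that the formula is unsatisfiable, and fix any placement $X$.

\paragraph{From placements to label weights.}
For each $j$ and $C$, consider the products of $N_j$ that appear in at least one block $(j,C,a)$. Credit each of them to exactly one such label $a$, and let $x_j(C,a)$ be the fraction of $N_j$ credited to $a$. Then $\sum_ax_j(C,a)\le1$.

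\begin{lemma}\label{lem:customer}
If a customer with level $\ell$ and constraint $C$ sees a fraction $y_j$ of each $N_j$, then
\[
K^{-\ell}R(X(L))~\le~\frac3K+\psi\Big(\sum_{j<\ell}y_j\Big)\sum_ax_\ell(C,a).
\]
\end{lemma}
\begin{proof}
Products of levels below $\ell$ cost at most $K^{\ell-1}$, so together they earn at most $K^{\ell-1}$. Since $y_j\le2qQ^{\ell-j}$, inequality~\eqref{eq:psi} shows that products of levels above $\ell$ earn at most
\[
\sum_{j>\ell}K^j\cdot2qQ^{\ell-j}~\le~4qK^{\ell+1}/Q~\le~K^{\ell-1}.
\]
Finally, the test blocks hold at most a $1/K$ fraction of $N_\ell$, so $y_\ell\le\frac1K+\sum_ax_\ell(C,a)$. Applying~\eqref{eq:psi} to level $\ell$, with $\psi\le1$, completes the proof.
\end{proof}

\paragraph{Popular symbols.}
For a variable $u$ and a symbol $b\in\Sigma$, define
\[
\mu_j(u,b)=\frac1{|\cC_u|}\sum_{C\in\cC_u}\ \sum_{a:\,a_u=b}x_j(C,a).
\]
Call $b$ \emph{popular} for $u$ if $\sum_j\mu_j(u,b)>1$, and let $U_u$ be the set of unpopular symbols. Since $\sum_b\mu_j(u,b)\le1$ for every $j$, each variable has at most $K$ popular symbols. Call a constraint \emph{exceptional} if it has a label $a$ such that $a_u$ is popular for each of its variables $u$.

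\begin{lemma}\label{lem:exceptional}
At most a $1/K$ fraction of the constraints are exceptional.
\end{lemma}
\begin{proof}
Give each variable an independent uniform popular symbol, or any symbol if none is popular. Each exceptional constraint is satisfied with probability at least $K^{-d}$, while no assignment satisfies more than a $K^{-d-1}$ fraction of all constraints.
\end{proof}

\paragraph{Unpopular symbols expose cheap products.}
For a variable $u$, let
\[
\xi_j(u)=\sum_{b\in U_u}\mu_j(u,b)\in[0,1]\qquad\text{and}\qquad M_\ell(u)=\sum_{j<\ell}\xi_j(u).
\]
For a test $(z,C_1,\dots,C_K)$ of $u$, let
\[
Z_\ell(u)=\sum_{j<\ell}\ \sum_{a:\,a_u\in U_u}x_j(C_j,a)\,z(a_u).
\]
Products credited to different labels of $C_j$ are distinct. Hence a level-$\ell$ customer who performs this test has $\sum_{j<\ell}y_j\ge Z_\ell(u)$. Because no unpopular symbol carries much weight, $Z_\ell(u)$ is rarely far below $M_\ell(u)$. The next claim, proved in Appendix~\ref{app:tail}, states the consequence that we need.

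\begin{claim}\label{clm:tail}
There is an absolute constant $\kappa$ such that
\[
\E\Big[\frac1{1+Z_\ell(u)}\Big]\le\frac{\kappa}{1+M_\ell(u)}\qquad\text{and}\qquad\E\big[e^{-Z_\ell(u)}\big]\le\frac{\kappa}{(1+M_\ell(u))^2}.
\]
\end{claim}

\begin{lemma}\label{lem:no}
We have $\hat\rev(X)\le4+2d\kappa\ln(1+K)$ in the MNL instance, and $\hat\rev(X)\le4+4d\kappa$ in the Markov chain instance.
\end{lemma}
\begin{proof}
Every label of a non-exceptional constraint has an unpopular symbol. Therefore,
\[
\sum_ax_\ell(C,a)~\le~\mathbf 1[C\text{ is exceptional}]+\sum_{u\in C}\ \sum_{a:\,a_u\in U_u}x_\ell(C,a).
\]
Substitute this into Lemma~\ref{lem:customer}. In the term of variable $u$, bound $\psi(\sum_{j<\ell}y_j)$ by $\psi(Z_\ell(u))$, whose distribution does not depend on $C$. Taking expectations, summing over $\ell$, and using Lemma~\ref{lem:exceptional}, we get
\begin{equation}\label{eq:total}
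\hat\rev(X)~\le~4+\sum_u\frac{|\cC_u|}{|\cC|}\sum_{\ell\in[K]}\xi_\ell(u)\,\E[\psi(Z_\ell(u))].
\end{equation}
Fix $u$ and omit it from the notation. We have $M_{\ell+1}=M_\ell+\xi_\ell$ and $1+M_{\ell+1}\le2(1+M_\ell)$. Hence
\[
\sum_\ell\frac{\xi_\ell}{1+M_\ell}\le2\int_0^K\frac{dt}{1+t}=2\ln(1+K)
\qquad\text{and}\qquad
\sum_\ell\frac{\xi_\ell}{(1+M_\ell)^2}\le4\int_0^K\frac{dt}{(1+t)^2}\le4.
\]
The lemma now follows from~\eqref{eq:total}, Claim~\ref{clm:tail}, and the identity $\sum_u|\cC_u|=d|\cC|$.
\end{proof}

\paragraph{Concluding the proofs.}
By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the optimal revenues in the satisfiable and unsatisfiable cases differ by a factor of $\Omega(K/\log K)$ under MNL choice, and of $\Omega(K)$ under Markov chain choice. The revenue of a placement can be computed in polynomial time, so an algorithm with a smaller ratio would decide 3SAT. Since $K=\Theta(\log m/\log\log m)$, this proves the hardness statements of Theorems~\ref{thm:mnl} and~\ref{thm:mc}.

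\section{An Oracle Lower Bound for General Models}\label{sec:oracle}

This section proves Theorem~\ref{thm:oracle}. In Section~\ref{sec:hidden}, we construct a model where the price levels can coexist only through hidden sets of products, and where decoy products make optimal assortments uninformative. Section~\ref{sec:queries} shows that queries are unlikely to find the hidden sets.

\subsection{The hidden model}\label{sec:hidden}

\paragraph{Products and choices.}
Fix $K\ge2$, and let $\theta=4^K$, $b_j=4^j\theta$, and $m=b_1+\dots+b_K$. There are $n=4m$ products, divided into $2K$ groups in the order $D_1,\dots,D_K,N_1,\dots,N_K$, with $|D_j|=|N_j|=2b_j$. The products of $D_1,\dots,D_K$ are the \emph{decoys}. Each $N_j$ contains a uniformly random \emph{hidden set} $H_j$ of size $b_j$. In an assortment $S$,
\begin{itemize}
\item $D_j$ \emph{blocks} if $S\cap D_j\ne\emptyset$;
\item $N_j$ \emph{blocks} if $|S\cap N_j|>\theta$ and $S\cap N_j\not\subseteq H_j$.
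\end{itemize}
An offered product of the $t$-th group is bought with probability $n^{-t}$ if no earlier group blocks, and with probability $0$ otherwise. Let $e_j=2^{-j}/\theta$. We set prices so that an unblocked product earns an expected revenue of $e_j$ if it lies in $N_j$, and of $5e_j$ if it lies in $D_j$.

\paragraph{Browsing.}
For $\ell\in[K]$, the customer visits the first $b_1+\dots+b_\ell\le2b_\ell$ locations with probability proportional to $2^{-\ell}$. If $S_\ell$ is the assortment in this prefix, the revenue is a fixed multiple of $\hat\rev(X)=\sum_\ell2^{-\ell}R(S_\ell)$. Listing $H_1,\dots,H_K$ in this order gives $R(S_\ell)\ge b_\ell e_\ell=2^\ell$. The optimal value of $\hat\rev$ is thus at least $K$.

\begin{lemma}\label{lem:regular}
The model is regular. For each $k$, there is an assortment that is optimal among those of size at most $k$ for every choice of the hidden sets.
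\end{lemma}
\begin{proof}
The purchase probabilities sum to at most $1$. A blocking group still blocks after products are added, which gives substitutability. Now add a product of the $t$-th group. If an earlier group blocks, no probability changes. Otherwise, the new product gains $n^{-t}$, and the later groups lose at most $n\cdot n^{-t-1}$ in total. Hence the model is regular.

For the second statement, let $a_j=\min\{k,2b_j\}e_j=\min\{k2^{-j}/\theta,\,2^{j+1}\}$. An assortment of size at most $k$ without decoys earns at most $\sum_ja_j$. This sum splits into two geometric series, so it is at most $4\max_ja_j$. An assortment with decoys earns only from its first decoy group, and so at most $5\max_ja_j$. A subset of a single $D_j$ attains this value, whatever the hidden sets are.
\end{proof}

\subsection{Analysis}\label{sec:queries}

Define the \emph{reference model} in the same way, except that $N_j$ blocks whenever $|S\cap N_j|>\theta$. It does not depend on the hidden sets.

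\begin{lemma}\label{lem:reference}
In the reference model, every placement has $\hat\rev(X)\le61$.
\end{lemma}
\begin{proof}
Consider the first blocking group of $S_\ell$, if there is one. Later groups earn nothing. Non-blocking groups earn at most $\sum_j\theta e_j\le1$ in total. If the first blocking group is $D_j$ or $N_j$, it earns at most
\[
5\min\{2b_j,2b_\ell\}\,e_j=10\cdot2^{\ell-|\ell-j|}.
\]
The assortments $S_\ell$ are nested, so the first blocking group can only move earlier as $\ell$ grows. Thus $\ell-j$ is strictly increasing over the levels where this group is some $D_j$, and also over the levels where it is some $N_j$. It follows that
\[
\hat\rev(X)~\le~\sum_\ell2^{-\ell}+2\cdot10\sum_{s\in\mathbb Z}2^{-|s|}~\le~61.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Give the algorithm the assortments of Lemma~\ref{lem:regular}. Call $S$ \emph{revealing} if, for some $j$, we have $|S\cap N_j|>\theta$ and $S\cap N_j\subseteq H_j$. The two models agree on all other assortments, and a fixed assortment is revealing with probability at most $K2^{-\theta}$.

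Fix the coins of the algorithm and answer its queries according to the reference model. Since $m\le2\theta^2$, it makes at most $2^{\theta/2}$ queries. These queries and the $K$ prefixes of its output do not depend on the hidden sets. The probability that any of them is revealing is therefore at most $(2^{\theta/2}+K)K2^{-\theta}\le1/K$. When none is revealing, the algorithm behaves identically in the true model, and Lemma~\ref{lem:reference} shows that it earns at most a $61/K$ fraction of the optimum.

Averaged over the coins and the hidden sets, the algorithm earns at most a $62/K$ fraction of the optimum. The same bound then holds for some fixed choice of the hidden sets. Finally, $K=\Theta(\log m)$.
\end{proof}

\section{Conclusions}

We close with two questions that our results leave open.

\paragraph{Random utility models.}
The model of Section~\ref{sec:oracle} is regular, but we do not claim that it arises from random utility maximization. For random utility models with a constant-factor assortment oracle, Theorem~\ref{thm:mc} and the algorithm of \citet{EU} place the optimal ratio between $\Omega(\log m/\log\log m)$ and $O(\log m)$. Which of the two is correct?

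\paragraph{Structured browsing.}
The browsing distributions of Section~\ref{sec:hard} encode arbitrary constraint systems, which a physical store is unlikely to do. Does MNL placement admit a constant-factor approximation when customers follow paths in a tree, or random walks in a planar layout?

\appendix

\section{Additional Proofs from Section~\ref{sec:hard}}

\subsection{Proof of Claim~\ref{clm:tail}}\label{app:tail}

\paragraph{A fourth-moment bound.}
Let $Y$ be a sum of $4$-wise independent $[0,1]$-valued random variables, with mean $\mu>0$. Expanding the fourth power gives $\E[(Y-\mu)^4]\le\mu+3\mu^2$. Consequently,
\begin{equation}\label{eq:fourth}
\Pr[Y\le\mu/2]~\le~64/\mu^2.
\end{equation}
For $\mu\ge1$ this follows from Markov's inequality, and for $\mu<1$ it is trivial.

\paragraph{Applying the bound twice.}
Write $Z=Z_\ell(u)$ and $M=M_\ell(u)$. If $M\le1$, both inequalities hold for any $\kappa\ge4$, so assume that $M>1$. Define
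\[
\bar Z=\sum_{b\in U_u}z(b)\sum_{j<\ell}\mu_j(u,b).
\]
The coefficient of each $z(b)$ is at most $1$, because $b$ is unpopular. Since $\E[\bar Z]=M/2$, inequality~\eqref{eq:fourth} gives $\Pr[\bar Z\le M/4]\le256/M^2$.

Now condition on any $z$ with $\bar Z>M/4$. The $j$-th term of $Z$ lies in $[0,1]$ and depends only on $C_j$, so these terms are $4$-wise independent. Each member of $\cC_u$ is drawn with probability at least $1/(2|\cC_u|)$, and therefore $\E[Z\mid z]\ge\bar Z/2>M/8$. By~\eqref{eq:fourth}, we have $\Pr[Z\le M/16\mid z]\le4096/M^2$. Altogether, for either choice of $\psi$,
\[
\E[\psi(Z)]~\le~\frac{4352}{M^2}+\psi(M/16).
\]
The last term is at most $16/M$ when $\psi(t)=1/(1+t)$, and at most $256/M^2$ when $\psi(t)=e^{-t}$. Since $1+M\le2M$, the claim holds with $\kappa=20000$. \qed

\section{Sample Access to the Browsing Distribution}\label{app:sampling}

By substitutability, $R(X(L))\le mR_1$ for all $X$ and $L$, while $\opt\ge R_1$. There are at most $(n+1)^m$ placements. Hoeffding's inequality and a union bound therefore show that
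\[
O\big(m^2\varepsilon^{-2}(m\log(n+1)+\log(1/\delta))\big)
\]
independent samples of $L$ estimate all of their revenues within $\varepsilon\opt$, with probability at least $1-\delta$. Running an $\alpha$-approximation on the empirical distribution, with $\varepsilon=1/(4\alpha)$, then gives a $2\alpha$-approximation for the true distribution.

\end{document}
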